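\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\erf}{erf}

\title{\bf Sharp Berezin bounds for essential positivity of radial Toeplitz operators on weighted Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

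\begin{document}
\maketitle

\begin{abstract}
Looi showed that a radial Toeplitz operator $T_f$ on the Bergman or Fock space can have negative essential spectrum even though $\liminf\widetilde f>0$. We determine the exact extent of this phenomenon in every dimension. On the Fock space and on each standard weighted Bergman space we find all possible pairs $(\liminf\widetilde f,\min\ess(T_f))$ for real radial $f$ with $|f|\le1$.

For an arbitrary radial weight on the ball or on $\C^d$ we prove that
\[
\liminf\widetilde f\ge\Big(1-\frac2\pi\Big)\sup f
\]
implies essential positivity, and that no smaller constant works for all weights. This follows from the sharp inequality $\|T_g\|\le\frac\pi2\sup\widetilde g$ for radial $g\ge0$. Finally, we characterize by their moments the radial weights for which the Per\"al\"a--Virtanen condition $\liminf\widetilde f\ge0$ is equivalent to essential positivity. Such weights exist on both domains.
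\end{abstract}

{\footnotesize\noindent\textit{2020 Mathematics Subject Classification.} 47B35 (primary); 30H20, 47A10, 44A60, 33E05 (secondary).}

\section{Introduction}

A bounded self-adjoint operator $T$ is called essentially positive when $\ess(T)\subset[0,\infty)$. Per\"al\"a and Virtanen \cite{PV} proposed the following test for this property, as a conjecture on $A^2(\mathbb D)$ and as a question on $F^2(\C)$. Here and below, limits of the Berezin transform $\widetilde f$ are taken at the boundary of the ball, or at infinity.

\begin{criterion}[proposed in \cite{PV}]\label{crit}
For every bounded real radial symbol $f$, the operator $T_f$ is essentially positive exactly when $\liminf\widetilde f\ge0$.
\end{criterion}

Fulsche \cite{Fulsche} showed that the test fails on the Fock space if nonradial symbols are allowed. Looi \cite{Looi} then disproved Criterion~\ref{crit} itself on $F^2(\C^d)$ and on the unweighted space $A^2(\B_d)$, for all $d$, using a constant plus a cosine as the symbol. His examples raise the following question.

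\begin{question}
How large must $\liminf\widetilde f$ be to force essential positivity? For which radial weights does Criterion~\ref{crit} fail, and how badly can it fail?
\end{question}

We answer all three parts. Theorem~\ref{thm:standard} treats the Fock space and the standard weighted Bergman spaces. On $F^2(\C^d)$ it says that if $|f|\le1$ and $b=\liminf\widetilde f$, then
\[
1-2\erf\Big(\sqrt2\,\erf^{-1}\frac{1-b}2\Big)\le\min\ess(T_f)\le b,
\]
and that every value in this range occurs. It follows that essential positivity is forced by $\liminf\widetilde f\ge\delta\|f\|_\infty$ precisely when $\delta\ge\delta_*\approx0.267$. On $A^2(\mathbb D)$ the threshold is $\delta_*\approx0.172$. The main examples of \cite{Looi} on these two spaces reach about $0.088$ and $0.077$.

Theorem~\ref{thm:universal} concerns arbitrary radial weights on $\B_d$ or $\C^d$, with no regularity or doubling assumption. For every bounded radial $g\ge0$,
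\[
\|T_g\|\le\frac\pi2\sup\widetilde g,\qquad \|T_g\|_{\mathrm{ess}}\le\frac\pi2\limsup\widetilde g,
\]
and $\pi/2$ is optimal on both domains in every dimension. So Criterion~\ref{crit} has a substitute that holds for all weights: the condition $\liminf\widetilde f\ge(1-2/\pi)\sup f$ is always sufficient.

Theorem~\ref{thm:class} gives a necessary and sufficient condition on the moments of the weight for Criterion~\ref{crit} to hold. On the ball, the criterion fails for every weight $e^{-\varphi}$ with $\varphi$ radial and plurisubharmonic, but it holds for $(1-|z|^2)^{-1}\log^{-2}(e/(1-|z|^2))$. For the weights $\exp(-(\log^+|z|)^p)$ on $\C^d$, $p>1$, it holds exactly when $p<2$.

The three proofs use different ideas. On the standard spaces, the eigenvalues and the Berezin transform are asymptotically two convolutions of the symbol. Looi's computation is the case of a single frequency, and the Gaussian approximation of the Fock eigenvalues is due to Esmeral and Maximenko \cite{EM}. We compare the two kernels as in the Neyman--Pearson lemma \cite{NP}, and find that sparse unions of annuli are extremal. For the universal bound, a Markov--Krein comparison \cite{KS} replaces the weight by a measure with two atoms, and theta functions handle what remains. The classification uses the variation diminishing property of the Laplace transform \cite{Karlin}.

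The diagonal form of radial Toeplitz operators is classical; see \cite{KZ,GKV}. For positive symbols, the norm or essential norm is known to be comparable to the size of the Berezin transform in many settings, with constants that depend on the space; see \cite{IZ,Yamaji,PRS}. Li and Wang \cite{LW} recently characterized compactness by the Berezin transform for doubling radial weights. Bdarneh \cite{Bd} observed that radial eigenvalue sequences can behave like $(-1)^n$ for a logarithmic weight with $p=3/2$.

Section~\ref{sec:prelim} collects general facts on radial operators. Sections~\ref{sec:standard}, \ref{sec:universal} and~\ref{sec:class} prove the three theorems and are independent of one another. All three concern radial symbols. Remark~\ref{rem:nonradial} shows that the first fails without radiality, and we do not determine the optimal bounds for nonradial symbols.

\section{Radial Toeplitz operators on weighted spaces}\label{sec:prelim}

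Let $\Omega=\{z\in\C^d:|z|<R\}$ with $R=1$ or $R=\infty$. A \emph{radial measure} is a unitarily invariant positive Borel measure $\mu$ on $\Omega$ whose support is not compact in $\Omega$, such that $\mu(\{0\})=0$ and
\[
m_s=\int|z|^{2s}\,d\mu<\infty\qquad(s\ge0).
\]
Let $A^2_\mu$ be the space of holomorphic functions in $L^2(\mu)$. Unless stated otherwise, a \emph{symbol} is a bounded real radial Borel function $f$. The operator $T_f$ is the compression to $A^2_\mu$ of multiplication by $f$, and $\widetilde f(z)=\langle T_fk_z,k_z\rangle$, where $k_z$ is the normalized reproducing kernel. For real $s\ge0$ put
\[
d\nu_s=\frac{|z|^{2s}}{m_s}\,d\mu,\qquad \lambda_s(f)=\int f\,d\nu_s,\qquad W(s)=\prod_{i=1}^{d-1}\Big(1+\frac si\Big),\qquad w_x(s)=\frac{W(s)e^{xs}}{m_s}.
\]
The function $m_s$ is log-convex and $m_s^{1/s}\to R^2$, while $W$ and $w_x$ are log-concave. The series $\sum_{n\ge0}w_x(n)$ converges exactly when $x<x_\infty:=2\log R$. For such $x$, let $p_x$ be the probability distribution on $\{0,1,\dots\}$ proportional to $w_x$.

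\begin{lemma}\label{lem:diag}
The set $\ess(T_f)$ consists of the cluster values of the sequence $(\lambda_n(f))$. Moreover, $\widetilde f(0)=\lambda_0(f)$, and
\[
\widetilde f(z)=\sum_{n\ge0}p_x(n)\lambda_n(f),\qquad x=\log|z|^2.
\]
\end{lemma}

\begin{proof}
By integration over spheres, the monomials form an orthogonal basis of $A^2_\mu$. If $|\kappa|=n$, then $\|z^\kappa\|^2=m_n\kappa!/(n!\,W(n))$ and $T_fz^\kappa=\lambda_n(f)z^\kappa$. Each degree has finite multiplicity. By the multinomial theorem, the part of degree $n$ of the reproducing kernel at $z$ has squared norm $w_x(n)$.
\end{proof}

For $r<R$ we have $\nu_s(|z|\le r)\to0$ as $s\to\infty$. For fixed $n$ we have $p_x(n)\to0$ as $x\to x_\infty$. For $x\le x_0<x_\infty$ we have $p_x(n)\le m_0w_{x_0}(n)$ and $p_x(0)\ge p_{x_0}(0)$. Hence a compactly supported symbol has a Berezin transform that vanishes at the boundary. Likewise, $\widetilde g_k\to0$ locally uniformly if $|g_k|\le1$ and the supports of the $g_k$ leave every compact set.

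We write
\[
\Lambda(g)=\limsup_{n\to\infty}\lambda_n(g)=\max\ess(T_g),\qquad B(g)=\limsup_{|z|\to R}\widetilde g(z).
\]
Then $B(g)\le\Lambda(g)$, and $\Lambda(g)=\|T_g\|_{\mathrm{ess}}$ if $g\ge0$. By adding constants and changing signs, Criterion~\ref{crit} holds on $A^2_\mu$ if and only if $B(g)=\Lambda(g)$ for all symbols $g$.

Let $C(\mu)$ be the least $C$ such that $\Lambda(g)\le CB(g)$ for all symbols $g\ge0$. Taking $g=\sup f-f$ gives
\begin{equation}\label{eq:threshold}
\liminf\widetilde f\ge\Big(1-\frac1{C(\mu)}\Big)\sup f\quad\Longrightarrow\quad\ess(T_f)\subset[0,\infty).
\end{equation}
No smaller constant works. Indeed, if $1\le C'<C(\mu)$, choose $g\ge0$ and a number $S$ with $C'B(g)<S<\Lambda(g)$, and take $f=S-g$.

All our examples are assembled by the next lemma.

\begin{lemma}\label{lem:glue}
Let $0\le g_k\le1$ be symbols and let $n_k\to\infty$ be integers. Suppose that $\lambda_{n_k}(g_k)\to\ell$ and $\limsup_k\sup\widetilde g_k\le b$. Then some symbol $0\le g\le1$ has $\Lambda(g)\ge\ell$ and $B(g)\le b$. If the $g_k$ are indicator functions, so is $g$.
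\end{lemma}

\begin{proof}
Multiply $g_k$ by the indicator of an annulus $r_k\le|z|\le r_k'<R$, chosen so that $r_k\to R$ and its $\nu_{n_k}$-measure tends to $1$. This preserves the hypotheses. Now each $\widetilde g_k$ vanishes at the boundary, and $\widetilde g_k\to0$ locally uniformly. We can therefore select a subsequence inductively so that, after relabeling, the annuli are disjoint and the compact sets $\{\widetilde g_k\ge2^{-k}\}$ are disjoint. Put $g=\sum g_k$. Then $\Lambda(g)\ge\ell$, and for every $K$,
\[
\widetilde g\le\sum_{k<K}\widetilde g_k+\sup_{k\ge K}\sup\widetilde g_k+2^{1-K}.
\]
Let $|z|\to R$ and then $K\to\infty$.
\end{proof}

Call a symbol $g$ \emph{unimodal} if each set $\{g>\tau\}$ corresponds to an interval of radii.

\begin{lemma}\label{lem:unimodal}
If $g$ is unimodal and $0\le s_1<s_2<s_3$, then $\lambda_{s_2}(g)\ge\min(\lambda_{s_1}(g),\lambda_{s_3}(g))$.
\end{lemma}

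\begin{proof}
Suppose that $\lambda_{s_2}<\tau<\min(\lambda_{s_1},\lambda_{s_3})$. Put $y=|z|^{2(s_3-s_1)}$ and $\theta=(s_2-s_1)/(s_3-s_1)$. Since $y^\theta$ is concave, there are $A,A'\ge0$ such that $y^\theta-A-A'y$ is nonnegative on the interval $\{g>\tau\}$ and nonpositive off it. Thus $\int(g-\tau)(y^\theta-A-A'y)|z|^{2s_1}d\mu\ge0$. But this integral equals
\[
m_{s_2}(\lambda_{s_2}-\tau)-Am_{s_1}(\lambda_{s_1}-\tau)-A'm_{s_3}(\lambda_{s_3}-\tau)<0.\qedhere
\]
\end{proof}

\section{Fock and Bergman spaces}\label{sec:standard}

\subsection{Two probability densities}

The Fock space $F^2(\C^d)$ corresponds to $d\mu=e^{-|z|^2}dV$. To it we attach the probability densities
\[
\gamma(y)=\sqrt{2/\pi}\,e^{-2y^2},\qquad\beta(y)=\pi^{-1/2}e^{-y^2}\qquad(y\in\R).
\]
The Bergman space $A^2_\alpha(\B_d)$, $\alpha>-1$, corresponds to $d\mu=(1-|z|^2)^\alpha dV$. With $p=\alpha+1$ and $q=d+\alpha+1$, its densities are
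\[
\gamma(y)=\frac{e^{-py-e^{-y}}}{\Gamma(p)},\qquad\beta(y)=\frac{\Gamma(p+q)}{\Gamma(p)\Gamma(q)}\frac{e^{-py}}{(1+e^{-y})^{p+q}}.
\]
Let $Q_\gamma(L)$ be the largest integral of $\gamma$ over an interval of length $L$, and define $Q_\beta$ in the same way. Both are increasing homeomorphisms of $[0,\infty]$ onto $[0,1]$. Set
\[
\Phi=Q_\gamma\circ Q_\beta^{-1}.
\]
On the Fock space, $\Phi(t)=\erf(\sqrt2\,\erf^{-1}t)$.

\subsection{The sharp bound}

\begin{theorem}\label{thm:standard}
Consider $F^2(\C^d)$ or $A^2_\alpha(\B_d)$, and let $-1\le b\le1$. There is a symbol $f$ with $|f|\le1$, $\liminf\widetilde f=b$ and $\min\ess(T_f)=\ell$ if and only if
\[
1-2\Phi\Big(\frac{1-b}2\Big)\le\ell\le b.
\]
The lower bound is attained by a symbol with values in $\{-1,1\}$. In particular, $\liminf\widetilde f\ge\delta\|f\|_\infty$ implies essential positivity for all symbols if and only if $\delta\ge\delta_*:=1-2\Phi^{-1}(1/2)$. Moreover,
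\[
C(\mu)=\sqrt2\quad\text{on }F^2(\C^d),\qquad C(\mu)=\frac{(p+q)^{p+q}\,\Gamma(q)}{e^pq^q\,\Gamma(p+q)}\quad\text{on }A^2_\alpha(\B_d).
\]
\end{theorem}

On $A^2(\mathbb D)$ the last constant is $27/(8e)$. We begin with asymptotics that are uniform in the symbol. Put $Y(z)=|z|$ and $y_n=\sqrt n$ in the Fock case. Put $Y(z)=-\log(1-|z|^2)$ and $y_n=\log(n+1)$ in the Bergman case.

\begin{proposition}\label{prop:conv}
Uniformly over Borel functions $\varphi:\R\to[-1,1]$, the symbol $g=\varphi\circ Y$ satisfies
\begin{align*}
\lambda_n(g)&=\int\varphi(y_n+y)\gamma(y)\,dy+o(1)&&(n\to\infty),\\
\widetilde g(z)&=\int\varphi(Y(z)+y)\beta(y)\,dy+o(1)&&(|z|\to R).
\end{align*}
\end{proposition}

\begin{proof}
Under $\nu_n$, the variable $|z|^2$ has the gamma law of shape $n+d$ in the Fock case, and the beta law with parameters $(n+d,p)$ in the Bergman case. By Stirling's formula the density of $Y-y_n$ converges pointwise to $\gamma$. By Scheff\'e's lemma it converges in $L^1$. This is the first formula.

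Put $H(t)=\int\varphi(t+y)\gamma(y)\,dy$, and let $N$ have law $p_x$ with $x=\log|z|^2$. Lemma~\ref{lem:diag} gives $\widetilde g(z)=\mathbb EH(y_N)+o(1)$. In the Fock case $N$ is Poisson with mean $|z|^2$, so $y_N-Y(z)$ converges in law to a centered Gaussian of variance $1/4$. In the Bergman case $p_x(n)$ is proportional to $\Gamma(n+q)|z|^{2n}/n!$, so $y_N-Y(z)$ converges in law to the logarithm of a gamma variable of shape $q$. In both cases the convolution of the limit law with $\gamma$ is $\beta$. The translates of the functions $H$ are uniformly bounded and uniformly Lipschitz, and convergence in law is uniform on such a family. The second formula follows.
\end{proof}

\begin{proposition}\label{prop:NP}
For every $0<L<\infty$ there is $c_L>0$ such that all symbols $0\le g\le1$ satisfy
\begin{equation}\label{eq:line}
\Lambda(g)\le Q_\gamma(L)+c_L\big(B(g)-Q_\beta(L)\big).
\end{equation}
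\end{proposition}

\begin{proof}
Choose an interval $I$ of length $L$ with $\int_I\gamma=Q_\gamma(L)$, and a translate $\beta_\tau=\beta(\cdot-\tau)$ with $\int_I\beta_\tau=Q_\beta(L)$. By maximality, each of $\gamma$ and $\beta_\tau$ takes equal values at the two ends of $I$. So $\gamma/\beta_\tau$ has the same value $c_L$ at both ends. The function $\log(\gamma/\beta_\tau)$ is concave in $y$ in the Fock case, and concave in $e^{-y}$ in the Bergman case. Hence $\gamma-c_L\beta_\tau$ is nonnegative on $I$ and nonpositive off $I$. Choose $z_n$ with $Y(z_n)=y_n+\tau$. By Proposition~\ref{prop:conv},
\[
\lambda_n(g)-c_L\widetilde g(z_n)\le\int_I(\gamma-c_L\beta_\tau)+o(1)=Q_\gamma(L)-c_LQ_\beta(L)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Put $g=(1-f)/2$. We must show that the pairs $(B(g),\Lambda(g))$ with $0\le g\le1$ fill exactly the region $B\le\Lambda\le\Phi(B)$. If $0<B(g)<1$, then \eqref{eq:line} with $Q_\beta(L)=B(g)$ gives $\Lambda(g)\le\Phi(B(g))$. If $B(g)=0$, let $L\to0$. The case $B(g)=1$ is trivial.

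Conversely, let $t=Q_\beta(L)\in(0,1)$, take $I$ as above, and let $g_k$ be the indicator of $\{Y\in y_k+I\}$. Then $\lambda_k(g_k)\to\Phi(t)$. Since $\widetilde g_k\to0$ locally uniformly, Proposition~\ref{prop:conv} also gives $\limsup_k\sup\widetilde g_k\le t$. Lemma~\ref{lem:glue} produces an indicator function $g$ with $B(g)\le t$ and $\Lambda(g)\ge\Phi(t)$. Both are equalities, because $\Lambda(g)\le\Phi(B(g))$ and $\Phi$ is strictly increasing. The symbols $\theta g+(1-\theta)t$, $0\le\theta\le1$, give the remaining pairs with $B=t$. Constants cover $t=0$ and $t=1$.

Finally, \eqref{eq:line} applied to these extremal symbols shows that the graph of $\Phi$ lies below a line through each of its interior points. So $\Phi$ is concave, and
\[
C(\mu)=\sup_{t>0}\frac{\Phi(t)}t=\lim_{L\to0}\frac{Q_\gamma(L)}{Q_\beta(L)}=\frac{\max\gamma}{\max\beta}.
\]
In the Bergman case the two maxima occur at $e^{-y}=p$ and $e^{-y}=p/q$.
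\end{proof}

\begin{remark}\label{rem:nonradial}
The lower bound fails for nonradial symbols, already on $F^2(\C)$. For radial $0\le g\le1$ with $\liminf\widetilde g\ge t$, it gives $\min\ess(T_g)\ge1-\Phi(1-t)$, which exceeds $t^2$ for small $t$. Now let $g$ be the indicator of the $\varepsilon$-neighborhood of the lattice $3\Z+3i\Z$. Then $\inf\widetilde g\ge c\varepsilon^2$. If $\sigma$ is the Weierstrass function of this lattice, then $|\sigma(z)|e^{-\pi|z|^2/18}$ is periodic. So $\sigma^2\in F^2(\C)$ and $\langle T_g\sigma^2,\sigma^2\rangle\le C\varepsilon^6$. The Weyl translations by lattice points commute with $T_g$ and tend weakly to zero. Hence $\min\ess(T_g)\le C'\varepsilon^6$, which is less than $c^2\varepsilon^4$ for small $\varepsilon$.
\end{remark}

\section{A universal bound for radial weights}\label{sec:universal}

\begin{theorem}\label{thm:universal}
Let $\mu$ be any radial measure on $\B_d$ or $\C^d$. Every symbol $g\ge0$ satisfies
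\[
\|T_g\|\le\frac\pi2\sup\widetilde g,\qquad\|T_g\|_{\mathrm{ess}}\le\frac\pi2\limsup\widetilde g.
\]
Consequently, $T_f$ is essentially positive for every symbol $f$ with $\liminf\widetilde f\ge(1-2/\pi)\sup f$. On each of these domains there is an absolutely continuous radial measure for which none of the three constants can be lowered.
\end{theorem}

The upper bound rests on two propositions. The first is a case of the Markov--Krein theorem \cite{KS}, which we prove directly.

\begin{proposition}\label{prop:MK}
Let $\nu$ be a probability measure on $\R$, not a point mass. Suppose that $M(s)=\int e^{st}d\nu(t)$ is finite on $[-n,\infty)$, and let $-n\le s_-<0<s_+$. There is a probability measure with exactly two atoms whose Laplace transform $P$ satisfies $P(s_\pm)=M(s_\pm)$, $P\ge M$ on $[s_-,s_+]$, and $P\le M$ on the rest of $[-n,\infty)$.
\end{proposition}

\begin{proof}
Translate $\nu$ to have mean zero, so that $M(s_\pm)>1$. For $p,q>0$ let
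\[
P(s)=\frac{qe^{-ps}+pe^{qs}}{p+q},
\]
and define $\sigma_-<0<\sigma_+$ by $P(\sigma_\pm)=M(s_\pm)$. The ratio $|\sigma_-|/\sigma_+$ is a continuous function of $p/q$. If $q=1$ and $p\to0$, then $|\sigma_-|\asymp1/p$ and $\sigma_+\sim\log(1/p)$, so the ratio tends to infinity. By symmetry it tends to zero as $p/q\to\infty$. Choosing first $p/q$ and then the scale, we arrange that $\sigma_\pm=s_\pm$. The two measures now have the same integrals on $\mathcal V=\operatorname{span}\{e^{s_-t},1,t,e^{s_+t}\}$.

By Rolle's theorem, a nonzero sum $\sum P_i(t)e^{r_it}$ with real $r_i$ and real polynomials $P_i$ has fewer than $\sum(1+\deg P_i)$ real zeros, counted with multiplicity. So there is a unique $v_s\in\mathcal V$ such that $D(s,t)=e^{st}-v_s(t)$ has double zeros at $t=-p$ and $t=q$. Then
\[
M(s)-P(s)=\int D(s,t)\,d\nu(t).
\]
If $s>s_+$, then $D(s,\cdot)$ has no further zeros and does not change sign. Letting $t\to\infty$ shows that it is nonnegative. Now fix $t\notin\{-p,q\}$. The function $D(\cdot,t)$ is a nonzero combination of $e^{ts}$, $e^{-ps}$, $se^{-ps}$, $e^{qs}$ and $se^{qs}$. It vanishes at $s_\pm$, and it vanishes twice at $0$ because $1,t\in\mathcal V$. These are all of its zeros, with their exact multiplicities. Hence it is nonpositive on $[s_-,s_+]$ and nonnegative elsewhere.
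\end{proof}

\begin{proposition}\label{prop:theta}
Let $u\in\R$, $h>0$ and $a_n=\cosh u/\cosh(u+hn)$. Then
\[
\min_{|\tau|<h}\sum_{n\in\Z}a_ne^{\tau n}\le\frac\pi2\sum_{n\in\Z}a_na_{-n}.
\]
\end{proposition}

\begin{proof}
By symmetry and continuity we may fix $u>0$. Put
\[
\psi(u)=\lim_{N\to\infty}\sum_{|n|\le N}\tanh(u+hn),\qquad K(u,\tau)=\sum_{n\in\Z}\frac{e^{\tau n}}{\cosh(u+hn)}.
\]
The addition formula for $\tanh$ gives $\sum a_na_{-n}=\psi(u)\coth u$. So we must prove that
\[
\varrho(h):=\frac{\psi(u)}{\sinh u\,\min_\tau K(u,\tau)}\ge\frac2\pi.
\]
The function $K$ has positive second derivative in $\tau$ and tends to infinity as $|\tau|\to h$. Hence the minimizer and $\varrho$ depend smoothly on $h$.

\emph{Step 1: theta functions.} We use the Jacobi functions $\theta_1,\dots,\theta_4$ of \cite[Ch.~21]{WW}, with nome $e^{-b}$, $b=\pi^2/h$. Write $\tau=h-2v$ with $0<v<h$, and set $x=\pi v/h$ and $y=\pi u/h$. Then
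\begin{equation}\label{eq:theta}
\psi(u)=\frac{2u}h+\frac\pi h\frac{\theta_4'(y)}{\theta_4(y)},\qquad
e^{\tau u/h}K=\frac\pi h\,\frac{\theta_1'(0)\,\theta_4(x+y)}{\theta_1(x)\,\theta_4(y)}.
\end{equation}
The second formula is Kronecker's identity. Both follow from Liouville's theorem. As functions of $u$, the two sides have the same poles and residues and transform alike under $u\mapsto u+h$ and $u\mapsto u+i\pi$. In the first formula both sides are also odd. Put
\[
\chi(v)=\psi\Big(v+\frac{i\pi}2\Big)=\lim_{N\to\infty}\sum_{|n|\le N}\coth(v+hn)=\frac{2v}h+\frac\pi h\frac{\theta_1'(x)}{\theta_1(x)}.
\]
Logarithmic differentiation of \eqref{eq:theta} gives
\begin{equation}\label{eq:dK}
\partial_u\log K=\psi(u+v)-\psi(u)-1,\qquad\partial_v\log K=\psi(u+v)-\chi(v).
\end{equation}

\emph{Step 2: the limits in $h$.} Set $U=2u/\pi$ and
\[
\phi(s)=U\arctan s-\tfrac12\log(1+s^2),\qquad\Delta(u)=\log\frac u{\sinh u}+\phi(U).
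\]
Then $\Delta(0)=0$ and $\Delta'(u)=\frac2\pi\arctan U-\coth u+1/u$. The sine transforms of $e^{-r/2}/r$ and $1/(e^r-1)$ therefore give
\[
\Delta(u)=2\int_0^\infty\Big(1-\cos\frac{ur}\pi\Big)\Big(1-\frac{r/2}{\sinh(r/2)}\Big)\frac{e^{-r/2}}{r^2}\,dr.
\]
We have $\sinh(r/2)\ge(r/2)(1+r^2/24)$, and $1+r^2/24\le e^{r/6}$. Hence
\begin{equation}\label{eq:Delta}
\Delta(u)\ge\frac1{12}\int_0^\infty\Big(1-\cos\frac{ur}\pi\Big)e^{-2r/3}\,dr\ge\frac{u^2}{8u^2+36}.
\end{equation}
Taking $\cot x=U$ in \eqref{eq:theta} shows that $\liminf_{h\to0}\varrho\ge\frac2\pi e^{\Delta(u)}>\frac2\pi$. Taking $\tau=0$ shows that $\liminf_{h\to\infty}\varrho\ge1$. It therefore suffices to prove $\varrho\ge2/\pi$ at the critical points of $\varrho$.

\emph{Step 3: the critical points.} From now on $v$ is the minimizer, so $\chi(v)=\psi(u+v)$. Since $\partial_hK=\partial_\tau\partial_uK$ and $\partial_\tau K=0$ at the minimizer, \eqref{eq:dK} gives
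\[
\partial_h\log\min_\tau K=-\tfrac12\psi'(u+v).
\]
By the Jacobi triple product, $\psi$ is the logarithmic derivative of $\sum_{k\text{ odd}}e^{ku-k^2h/4}$. The heat equation for this sum gives $\partial_h\psi=-\frac12\psi\psi'-\frac14\psi''$. Next, $\psi(u)$ differs by an affine function from the Weierstrass function $\zeta(u-i\pi/2)$ of the lattice $h\Z+i\pi\Z$. The addition theorem for $\zeta$ \cite[Ch.~20]{WW} thus reads
\[
\psi''(u)+\psi''(u+v)=2\big(\psi'(u+v)-\psi'(u)\big)\big(\chi(v)+\psi(u)-\psi(u+v)\big).
\]
The last factor equals $\psi(u)$. Combining these identities,
\[
\frac{\varrho'}\varrho=\frac{\psi'(u+v)-\psi'(u)}2-\frac{\psi''(u)}{4\psi(u)}=\frac{\psi''(u+v)}{4\psi(u)}.
\]
Now $\psi''=-\wp'(\cdot-i\pi/2)$, and $\wp'$ vanishes only at half-periods. So at a critical point $u+v=Jh/2$ for an integer $J\ge1$. Then $\chi(v)=J$, that is,
\begin{equation}\label{eq:crit}
\theta_1'(x)/\theta_1(x)=U.
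\end{equation}
As $U>0$, this forces $x<\pi/2$, or $v<h/2$. Since $\chi$ decreases and $\chi(h/2)=1$, we get $J\ge2$. Since also $\chi(v)<\coth v$, it follows that
\begin{equation}\label{eq:v}
v<\tfrac12\log3<0.55,\qquad Jv<v\coth v<\log3,\qquad u\ge h-v>h/2.
\end{equation}

We evaluate \eqref{eq:theta} at $y=J\pi/2-x$, using \eqref{eq:crit} and the identities
\[
\theta_1'(0)=\theta_2(0)\theta_3(0)\theta_4(0),\qquad\theta_1'\theta_4-\theta_1\theta_4'=\theta_4(0)^2\,\theta_2\theta_3.
\]
For even $J$ the result is equality in
\begin{equation}\label{eq:value}
\varrho\ge\frac{e^{\tau u/h}}{\sinh u}\,\Theta,\qquad\Theta=\frac{\theta_2(x)\theta_3(x)}{\theta_2(0)\theta_3(0)}.
\end{equation}
For odd $J$ the same computation applies with $\theta_3$ and $\theta_4$ interchanged. Then \eqref{eq:value} still holds, because $\theta_4(x)/\theta_4(0)\ge1\ge\theta_3(x)/\theta_3(0)$. The product formulas, before and after Jacobi's imaginary transformation, give
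\begin{equation}\label{eq:products}
\Theta=\cos x\prod_{k\ge1}\Big(1-\frac{\sin^2x}{\cosh^2(kb/2)}\Big)=e^{-2v^2/h}\prod_{k=1,3,5,\dots}\Big(1-\frac{\sinh^22v}{\sinh^2kh}\Big).
\end{equation}

\emph{Step 4: critical points with $h\ge2.6$.} We have $\tau u/h-2v^2/h=u-Jv$ and $\sinh2v<4/3$. By \eqref{eq:v} and the second product,
\[
\varrho\ge\frac23\Big(1-\frac{16}9\sum_{k=1,3,5,\dots}\frac1{\sinh^2(2.6k)}\Big)>\frac23\cdot0.96>\frac2\pi.
\]

\emph{Step 5: critical points with $h\le2.6$.} Put $c=\cot x$. By the product formula for $\theta_1$, equation \eqref{eq:crit} says that $U=(1+\varepsilon)c$, where
\[
\varepsilon=\sum_{k\ge1}\frac{2\sin^2x}{\sinh^2kb+\sin^2x}.
\]
Let $\Pi$ be the first infinite product in \eqref{eq:products}. Then \eqref{eq:value} becomes
\[
\frac\pi2\varrho\ge\frac u{\sinh u}\,e^{\phi(c)}\frac\Pi{1+\varepsilon}.
\]
Moreover, $\phi(U)-\phi(c)\le\int_c^U(U-s)s^{-2}ds=\varepsilon-\log(1+\varepsilon)$. Hence $\log(\pi\varrho/2)\ge\Delta(u)-\mathcal E$, where
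\[
\mathcal E=\varepsilon-\log\Pi\le\sin^2x\sum_{k\ge1}\Big(\frac2{\sinh^2kb}+\frac1{\sinh^2(kb/2)}\Big)\le4.5\,e^{-\pi^2/h}\sin^2x.
\]
For the last inequality, the sum is at most $8q^2(1-q^2)^{-3}+4q(1-q)^{-3}$ with $q=e^{-b}<0.0225$.

If $h\le1.7$, then \eqref{eq:Delta} and $u>h/2$ give $\Delta(u)\ge h^2/168$. Since $h^{-2}e^{-\pi^2/h}$ increases on this range, $\mathcal E\le h^2/200$. If $1.7\le h\le2.6$, then $u\ge2h/3$ by \eqref{eq:v}, so $\Delta(u)\ge h^2/136$. Using $\sin x\le0.55\pi/h$, we get
\[
\mathcal E\le13.5\,h^2\sup_{t>0}t^{-4}e^{-\pi^2/t}=13.5\Big(\frac4{e\pi^2}\Big)^4h^2<\frac{h^2}{149}.
\]
In both cases $\mathcal E<\Delta(u)$, so $\varrho>2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{The upper bounds.} We show that $\sup\widetilde g\ge\frac2\pi\lambda_n(g)$ for every $n$. Since $\widetilde g(0)=\lambda_0(g)$, we may assume that $n\ge1$ and $\lambda_n(g)>0$. Let $\bar t<x_\infty$ be the mean of $\log|z|^2$ under the probability measure $g\,\nu_n/\lambda_n(g)$. Jensen's inequality gives
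\begin{equation}\label{eq:jensen}
\lambda_{n+s}(g)\ge\frac{\lambda_n(g)}{M(s)},\qquad M(s)=e^{-\bar ts}\,\frac{m_{n+s}}{m_n}\qquad(s\ge-n).
\end{equation}
Here $M$ is the Laplace transform of the law of $\log|z|^2-\bar t$ under $\nu_n$, and $M(s)\to\infty$ as $s\to\infty$. If $M(-n)\le\pi/2$, then $\widetilde g(0)\ge\frac2\pi\lambda_n(g)$. So assume that $M(-n)>\pi/2$.

Write $\{s\ge-n:M(s)\le\pi\}=[s_-,s_+]$, and take $P$ from Proposition~\ref{prop:MK}. By convexity, $M\le P\le\pi$ on $[s_-,s_+]$, and $\pi\le P\le M$ on the rest of $[-n,\infty)$. The function
\[
F(r)=\frac1{r^2}-\frac2{\pi r}
\]
decreases on $(0,\pi]$ and increases on $[\pi,\infty)$. Therefore $F(M)\ge F(P)$ on $[-n,\infty)$.

Since $P(0)=1$ and $P(s_\pm)>\pi/2$, the function $F(P)$ is positive between two points of $(s_-,s_+)$ and negative outside them. Let $Ae^{y_0s}$ agree with $W(n+s)$ at these two points. By log-concavity of $W$,
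\begin{equation}\label{eq:pointwise}
F(M(s))W(n+s)\ge AF(P(s))e^{y_0s}\qquad(s\ge-n),
\end{equation}
and the right side is negative for $s<-n$.

We can write $P(s)=e^{\kappa s}\cosh(u+hs)/\cosh u$. By Proposition~\ref{prop:theta} and the arithmetic--geometric mean inequality, there is a real $y$ with
\[
\sum_{j\in\Z}\frac{e^{yj}}{P(j)}\le\frac\pi2\sum_{j\in\Z}\frac1{P(j)P(-j)}\le\frac\pi2\sum_{j\in\Z}\frac{e^{yj}}{P(j)^2}.
\]
The first sum converges, and so does the last because $P$ is bounded away from zero. Thus $\sum_jF(P(j))e^{yj}\ge0$, and \eqref{eq:pointwise} gives
\[
\sum_{j\ge-n}F(M(j))W(n+j)e^{(y-y_0)j}\ge0.
\]
Put $x=y-y_0+\bar t$. Up to a positive factor, this sum is $\sum_{j\ge-n}(1/M(j)-2/\pi)w_x(n+j)$. Since $1/M(j)\to0$, it follows that $\sum_kw_x(k)<\infty$, so $x<x_\infty$. By \eqref{eq:jensen} and Lemma~\ref{lem:diag}, $\widetilde g(z)\ge\frac2\pi\lambda_n(g)$ when $\log|z|^2=x$. This proves the norm bound.

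Now let $g_r=g1_{\{|z|>r\}}$. Then $\Lambda(g)=\Lambda(g_r)\le\frac\pi2\sup\widetilde g_r$. We have $\widetilde g_r\le\widetilde g$, and $\widetilde g_r\to0$ locally uniformly as $r\to R$. Hence $\Lambda(g)\le\frac\pi2B(g)$. The statement about $f$ follows as in \eqref{eq:threshold}.

\emph{Sharpness.} It suffices to construct $\mu$ with $C(\mu)=\pi/2$. For $k\ge1$, let $t_k=-1/k$ on the ball and $t_k=\log k$ on $\C^d$. Put
\[
h_k=\tfrac12(t_{k+1}-t_k),\qquad n_k=2^k,\qquad c_1=1,\qquad c_{k+1}=c_ke^{-2h_kn_k}.
\]
Let $(\varepsilon_k)$ take each of the values $1,\frac12,\frac13,\dots$ infinitely often. Let $\mu$ give mass $c_k$ to the sphere $\log|z|^2=t_k$, and mass $2\varepsilon_k\sqrt{c_kc_{k+1}}$ to the sphere $\log|z|^2=t_k+h_k$. Let $g_k$ be the indicator of the second sphere. With $A_j=c_je^{st_j}$,
\[
m_s=\sum_j\big(A_j+2\varepsilon_j\sqrt{A_jA_{j+1}}\big),\qquad A_{j+1}/A_j=e^{2h_j(s-n_j)}.
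\]

Fix $L>0$, and let $k\to\infty$ with $\varepsilon_k=\varepsilon$ fixed. Write $u=h_k(s-n_k)$ and $N(u)=\cosh u+\varepsilon$, and consider the window $|u|\le L$. On it, $\sup_{j<k}A_j/A_{j+1}$ and $\sup_{j>k}A_{j+1}/A_j$ tend to zero, and $W(s)/W(n_k)\to1$. Thus, uniformly on the window and in $x$,
\[
m_s\sim2\sqrt{A_kA_{k+1}}\,N(u),\qquad\lambda_s(g_k)\sim\frac\varepsilon{N(u)},\qquad w_x(s)\sim\frac{Ce^{yu}}{N(u)},
\]
where $C$ and $y$ depend only on $k$ and $x$.

The integers of the window are symmetric about $n_k$. So in the $p_x$-average of $\lambda_n(g_k)$ over the window we may replace $e^{yu}$ by $\cosh yu$. This factor increases with $|u|$ while $1/N(u)$ decreases, so by Chebyshev's sum inequality the average is largest for $y=0$. Outside the window, Lemma~\ref{lem:unimodal} gives the smaller bound $\lambda_n(g_k)\le\varepsilon/N(L)+o(1)$. Since $h_k\to0$, the sums become integrals, and
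\[
\limsup_k\,\sup\widetilde g_k\le\varepsilon\int_{-L}^LN^{-2}\,du\Big/\int_{-L}^LN^{-1}\,du.
\]
Let $L\to\infty$. Since $\lambda_{n_k}(g_k)\to\varepsilon/(1+\varepsilon)$, Lemma~\ref{lem:glue} yields
\[
C(\mu)\ge\frac1{1+\varepsilon}\int_\R N^{-1}\,du\Big/\int_\R N^{-2}\,du.
\]
The right side tends to $\pi/2$ as $\varepsilon\to0$.

To make $\mu$ absolutely continuous, spread each of the two masses of index $j$ uniformly in $\log|z|^2$ over the interval of length $8^{-j}$ to its left. Let $g_k$ be the indicator of the corresponding shell. On the $k$th window this multiplies the three main terms of $m_s$ by $1+o(1)$ and decreases the other terms. The argument is otherwise unchanged.
\end{proof}

\section{Radial weights for which the criterion holds}\label{sec:class}

\subsection{A characterization by moments}

For integers $a\ge1$ and $b\ge a+2$, put $L=b-a$, $c=(a+b)/2$ and $\rho_j=m_c^2/(m_{a-j}m_{b+j})$. Define
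\[
G(a,b)=\det\Big(\frac{m_{(s+t)/2}}{\sqrt{m_sm_t}}\Big)_{s,t\in\{a,c,b\}},\qquad E(a,b)=\frac1L\sum_{0\le j\le\min(a,L)/2}\rho_j.
\]
The number $G$ is a Gram determinant of unit vectors, so $0\le G\le1$. By log-convexity $\rho_j$ decreases in $j$, and $E\le\rho_0\le1$.

\begin{theorem}\label{thm:class}
Let $\mu$ be any radial measure on $\B_d$ or $\C^d$. Criterion~\ref{crit} holds on $A^2_\mu$ if and only if
\begin{equation}\label{eq:cond}
\lim_{a\to\infty}\ \sup_{b\ge a+2}G(a,b)E(a,b)=0.
\end{equation}
\end{theorem}

Each factor has its own proposition. The factor $E$ is small when some reproducing kernel concentrates on the degrees strictly between $a$ and $b$. When $E$ is not small, $G$ decides whether an eigenvalue sequence can have a peak there.

\begin{proposition}\label{prop:E}
For $0<\eta<1$ there is $\eta'>0$, depending only on $\eta$ and $d$, with the following properties.
\begin{enumerate}
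\item[(i)] If $E(a,b)\ge\eta$, then $b\le3a/\eta$, and $p_x([0,a]\cup[b,\infty))\ge\eta'$ for all $x$.
\item[(ii)] If $p_x([0,a])\ge\eta$ and $p_x([b,\infty))\ge\eta$ for some $x$, then $E(a,b)\ge\eta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bound on $b$ follows from $E\le2a/L$. Let $q(s)=e^{xs}/m_s$. On $[a-j,b+j]$, the difference between $\log q$ and its chord is concave and nonnegative. At the midpoint it equals $\frac12\log(1/\rho_j)$, so it never exceeds $\log(1/\rho_j)$. Thus $\rho_jq(n)\le q(a-j)+q(b+j)$ for $a<n<b$. Summing over $j$ and $n$ gives
\[
E\sum_{a<n<b}q(n)\le\sum_{0\le j\le a/2}\big(q(a-j)+q(b+j)\big).
\]
It remains to note that $W$ is nondecreasing and $W(a/2)\ge(\eta/6)^{d-1}W(b)$.

(ii) Let $p=p_x$ have its maximum $p^*$ at $n^*$. For $n\ge n^*$, log-concavity gives $p(n+i)/p(n)\le p(n^*+i)/p^*$. Summing over $i\ge0$, and arguing symmetrically for $n\le n^*$, we get
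\[
p(n)\ge p^*\min\big(p([0,n]),p([n,\infty))\big).
\]
So $p\ge\eta p^*$ on $[a,b]$, and hence $p^*\le1/(\eta L)$. Put $J=\lfloor\eta^2L/2\rfloor$. Then $p([0,a-J])$ and $p([b+J,\infty))$ are at least $\eta/2$. Therefore $J\le a$, and $p\ge\eta p^*/2$ on $[a-J,b+J]$.

For $j\le J/2$, let $D$ be the difference between $\log w_x$ and its chord on $[a-j,b+j]$. We have shown that $D(\lfloor c\rfloor)\le\log(2/\eta)$. By concavity, $D(c)\le\frac32\log(2/\eta)$. Since $\log W$ is concave, $\frac12\log(1/\rho_j)\le D(c)$. Hence $\rho_j\ge(\eta/2)^3$ for at least $\eta^2L/4$ values of $j$ in the sum defining $E$, and $E\ge\eta^5/32$.
\end{proof}

\begin{proposition}\label{prop:G}
Suppose that $E(a_k,b_k)\ge\eta>0$ for all $k$.
\begin{enumerate}
\item[(i)] If $G(a_k,b_k)\to0$, then for every symbol $f$ and all integers $a_k<n_k<b_k$,
\[
\lambda_{n_k}(f)\le\max(\lambda_{a_k}(f),\lambda_{b_k}(f))+o(1).
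\]
\item[(ii)] If $G(a_k,b_k)\ge\eta$, then there are $\varepsilon>0$ and unimodal symbols $0\le g_k\le1$ such that, along a subsequence,
\[
\lambda_{\lfloor c_k\rfloor}(g_k)\ge\max(\lambda_{a_k}(g_k),\lambda_{b_k}(g_k))+\varepsilon.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may pass to subsequences. We drop the index $k$ from $a,b,c,L$. The function $v=d\nu_b/d(\nu_a+\nu_b)$ takes values in $(0,1)$ and increases with $|z|$. Let $\xi_k$ be its law under $(\nu_a+\nu_b)/2$. With respect to $(\nu_a+\nu_b)/2$, the density of $\nu_{a+\theta L}$ is $H_\theta(v)/Z_k(\theta)$, where
\[
H_\theta(v)=v^\theta(1-v)^{1-\theta},\qquad Z_k(\theta)=\int H_\theta\,d\xi_k=\frac{m_{a+\theta L}}{2m_a^{1-\theta}m_b^\theta}.
\]
Assume that $\xi_k\to\xi$ weakly on $[0,1]$. Since $Z_k(1/2)=\frac12\sqrt{\rho_0}\ge\frac12\sqrt\eta$, the measure $\xi$ charges $(0,1)$. So $Z(\theta)=\int H_\theta\,d\xi$ is positive for $0\le\theta\le1$.

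The numbers $G(a,b)$ converge to the Gram determinant in $L^2(\xi)$ of the functions $\sqrt{H_\theta/Z(\theta)}$, $\theta=0,\frac12,1$. These are multiples of the three quadratic monomials in $v^{1/4}$ and $(1-v)^{1/4}$. Hence the limit is zero exactly when the support of $\xi$ has at most two points.

(i) Assume that $\theta_k=(n_k-a)/L\to\theta$. We claim that $\int|H_{\theta_k}-H_\theta|\,d\xi_k\to0$. For $0<\theta<1$ the integrand tends to zero uniformly. Otherwise $L\to\infty$, and $E\ge\eta$ provides an index $j$ with $\eta L/4\le j\le\min(a,L)/2$ and $\rho_j\ge\eta/2$. With $\delta=j/L$,
\[
Z_k(-\delta)Z_k(1+\delta)\le\frac1{4\rho_j}\le\frac1{2\eta}.
\]
Both factors are at least $1/2$ by log-convexity, so both are bounded. Hence $\xi$ has no atom at $0$ or $1$. The claim follows, since $H_{\theta_k}\to H_\theta$ boundedly and locally uniformly on $(0,1)$.

The function $H_\theta$ is concave and nonnegative, and $\xi$ has at most two support points. So $H_\theta/Z(\theta)=2A(1-v)+2A'v$ on the support, for some $A,A'\ge0$. Integration gives $A+A'=1$. Thus $\nu_{n_k}-A\nu_a-A'\nu_b\to0$ in total variation, which proves (i).

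(ii) Assume that $(\lfloor c\rfloor-a)/L\to\theta\in[\frac13,\frac12]$. Put $H=H_\theta/Z(\theta)$ and $\ell_A(v)=2A(1-v)+2(1-A)v$. Choose $A\in[0,1]$ to minimize $\int(H-\ell_A)_+^2\,d\xi$, and let $\varphi=(H-\ell_A)_+$. Minimality gives
\[
\max\Big(\int\varphi\ell_0\,d\xi,\int\varphi\ell_1\,d\xi\Big)\le\int\varphi\ell_A\,d\xi=\int\varphi H\,d\xi-\int\varphi^2\,d\xi.
\]
The last integral is positive. Otherwise $H\le\ell_A$ on the support of $\xi$, with equality because both functions have integral $1$. That is impossible, since $H$ is strictly concave and the support has at least three points. The function $\varphi$ is continuous and is the positive part of a concave function. So $g_k=\varphi(v)/\max\varphi$ has the required properties for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that \eqref{eq:cond} fails. Then $G,E\ge\eta>0$ along a sequence with $a_k\to\infty$. Take $g_k$ from Proposition~\ref{prop:G}(ii). By Lemma~\ref{lem:unimodal}, the sequence $\lambda_n(g_k)$ has its maximum at some $n_k\in(a_k,b_k)$, and it is smaller by at least $\varepsilon$ outside $(a_k,b_k)$. Proposition~\ref{prop:E}(i) gives $\sup\widetilde g_k\le\lambda_{n_k}(g_k)-\varepsilon\eta'$. Applying Lemma~\ref{lem:glue} to a subsequence, we obtain a symbol with $B(g)<\Lambda(g)$.

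Conversely, assume \eqref{eq:cond}, and suppose that $B(f)<\tau<\tau'<\Lambda(f)$ for some symbol $f$. Then $\lambda_n\le\tau$ infinitely often, by Lemma~\ref{lem:diag}, and $\lambda_n\ge\tau'$ infinitely often. So there are integers $a_k<n_k<b_k$ with $a_k\to\infty$ and
\[
\lambda_{a_k},\lambda_{b_k}\le\tau,\qquad\lambda_{n_k}\ge\tau',\qquad\lambda_n>\tau\quad(a_k<n<b_k).
\]
By continuity, choose $x_k$ with $p_{x_k}([0,a_k])=p_{x_k}([b_k,\infty))=:\eta_k$. If $\eta_k\to0$ along a subsequence, then $x_k\to x_\infty$ along it, and $B(f)\ge\tau$, which is false. So $\inf\eta_k>0$. By Proposition~\ref{prop:E}(ii), $E(a_k,b_k)$ is bounded away from zero, and \eqref{eq:cond} gives $G(a_k,b_k)\to0$. Now Proposition~\ref{prop:G}(i) yields $\tau'\le\tau$, a contradiction.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor}
Let $\mu$ be a radial measure.
\begin{enumerate}
\item[(a)] On $\B_d$, Criterion~\ref{crit} holds if $m_{2s}/m_s\to1$ as $s\to\infty$.
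\item[(b)] On $\C^d$, it holds if $m_{n-1}m_{n+1}/m_n^2\to\infty$.
\item[(c)] Let $d\mu=e^{-\varphi(\log|z|^2)}dV$ with $\varphi$ convex and nondecreasing. Then it holds if and only if $m_{n-1}m_{n+1}/m_n^2\to\infty$. In particular, it fails for every such weight on $\B_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $E\ge\eta$, then $b\le3a/\eta$. So all entries of the matrix defining $G$ tend to $1$ as $a\to\infty$, and $G\to0$.

(b) With $n=\lfloor c\rfloor$, log-convexity gives $E\le\rho_0\le m_n^2/(m_{n-1}m_{n+1})$.

(c) On the ball the ratio tends to $1$, because $m_{n+1}/m_n\to1$. In view of (b), it remains to show that \eqref{eq:cond} fails when the ratio is bounded along a subsequence. We restrict $n$ to that subsequence.

Under $\nu_n$, the variable $T=\log|z|^2$ has a log-concave density proportional to $e^{(n+d)t-\varphi(t)}$. Let $\sigma_n$ be its standard deviation, and let $T'$ be an independent copy. The ratio equals $\mathbb Ee^{T-T'}\ge1+\sigma_n^2$, so $\sigma_n$ is bounded. Since $\varphi$ is nondecreasing, the density is at most $n+d$, so $\sigma_n\ge1/(\sqrt{12}(n+d))$. Put
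\[
k=\max\big(1,\lfloor1/(20\sigma_n)\rfloor\big),\qquad(a,b)=(n-k,n+k).
\]
Then $k\le n/3$ for large $n$, and $k\sigma_n$ stays between two positive constants.

A log-concave density with mean $0$ and variance $1$ is bounded by $1$, and it gives mass at most $e^{1-r}$ to $\{|t|>r\}$ \cite[\S5]{LV}. If $k\ge2$, it follows that $1/\rho_k=\mathbb Ee^{2k(T-T')}$ is bounded. If $k=1$, then $1/\rho_0$ is bounded by assumption. In either case $E(a,b)$ is bounded away from zero.

Finally, let $Y=k(T-\mathbb ET)$. Then $G(a,b)$ is $\rho_0$ times the Gram determinant of $e^{-Y/2},1,e^{Y/2}$ in $L^2(\nu_n)$. Along a subsequence, $Y$ converges in law to a variable with a density. The Gram matrices dominate those formed with a fixed compactly supported cutoff in $Y$. For a suitable cutoff the latter converge to a positive definite matrix. So $G(a,b)$ is also bounded away from zero.
\end{proof}

\begin{remark}
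The weight $(1-|z|^2)^{-1}\log^{-2}(e/(1-|z|^2))$ on $\B_d$ has $m_s\sim C/\log s$, so (a) applies. For $\exp(-(\log^+|z|)^p)$ on $\C^d$ with $p>1$, Laplace's method gives
\[
\log m_s=A(s+d)^{p/(p-1)}+A'\log s+A''+o(1),\qquad A>0.
\]
The second differences tend to infinity exactly when $p<2$. By (c), this is the exact range in which the Per\"al\"a--Virtanen criterion is true for these weights.
\end{remark}

\end{document}
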